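\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\sh}{\mathrm{sh}}

\title{A Trichotomy for Temporal Betweenness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{temporal betweenness} of a vertex depends on which temporal paths are regarded as optimal, and so does the complexity of computing it. Shortest paths lead to a polynomial-time problem, while foremost and fastest paths lead to \#P-hard ones. A sufficient condition for tractability is known, but no characterization.

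We give a characterization for all \emph{regular} optimality criteria, in which a finite automaton with lexicographically ordered integer weights computes the cost of a path from its timing. These include length, departure time, arrival time, duration, bounds on waiting times, and all their linear and lexicographic combinations. On directed temporal graphs, every regular criterion falls into one of three classes, and it is decidable which. In the first class, temporal betweenness is computable in polynomial time. In the second, it is computable in quasi-polynomial time, but not in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$. In the third, it is \#P-hard. All three classes are nonempty, and outside the first class even coarse approximation is hard. The same classification holds on undirected temporal graphs, provided that the criterion does not count the edges within one time step modulo an integer. As a consequence, on directed temporal graphs and assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, breaking ties by length makes temporal betweenness tractable whenever a single optimal path can be found in polynomial time.
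\end{abstract}

\section{Introduction}

Betweenness centrality rates a vertex by its share of the optimal paths between other vertices. In a static graph, optimal means shortest, and Brandes' algorithm~\cite{Bra01} computes all scores in polynomial time. In a temporal graph, whose edges are available only at certain time steps, the application decides what optimal means. One may want few edges, an early arrival, or a short duration. One may also require a minimum time for changing, forbid long waits, or combine several such goals.

Bu\ss, Molter, Niedermeier, and Rymar~\cite{BMNR20} showed that small changes to the criterion can move temporal betweenness between polynomial time and \#P-hardness. This raises the question we study: \emph{for exactly which optimality criteria is temporal betweenness tractable?}

\paragraph{Related work.}
Bu\ss\ et al.~\cite{BMNR20} gave polynomial-time algorithms for shortest, shortest foremost, and strict prefix-foremost paths. They proved \#P-hardness for foremost and fastest paths (see also~\cite{AFG17}), and suggested that tractability rests on optimal prefixes and an acyclic predecessor relation. Rymar et al.~\cite{RMNN23} took up the classification problem and gave a sufficient condition called prefix-compatibility. They noted that in every tractable case of path counting known to them, all optimal walks are paths.

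Enright et al.~\cite{EMM23} studied the parameterized and approximation complexity of counting temporal paths, with applications to foremost and fastest betweenness. Casteigts et al.~\cite{CHMZ21} proved that finding a \emph{restless} path, whose waiting times are bounded from above, is NP-hard. Walks are much easier than paths. Bentert et al.~\cite{BHNN20} find optimal restless walks for linear combinations of many criteria, and Brunelli et al.~\cite{BCV24} compute several walk-based betweenness variants in time proportional to the number of vertices times the number of time edges. Further work treats combinations of length and duration~\cite{Tsa20} and additive approximation by sampling~\cite{SS22}.

The closest classification result comes from graph databases. Bagan, Bonifati, and Groz~\cite{BBG20} determined for which regular languages one can find a simple path with label sequence in the language, in a static labeled digraph. Their tractability condition says that the factor between two long repetitions can be deleted, and their algorithm remembers a bounded number of vertices in a \emph{summary}. We build on both ideas. Their theorem concerns finding one (shortest) path, and all its cases are in P or NP-complete. We need to count paths and to handle general costs, and the costs give rise to an additional complexity class.

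\paragraph{Our contributions.}
We describe the timing of a path by a word over two letters, one for traversing an edge and one for waiting a time step. A criterion is \emph{regular} if a finite automaton computes the cost of this word. When a walk meets itself, it can be shortcut by waiting at the repeated vertex. The \emph{width} of a criterion measures how badly this can fail. It is the largest $k$ for which a word of length at most $N$ has $k$ early and $k$ late positions such that no shortcut from an early to a late position lowers the cost.

We prove that the width is bounded, polylogarithmic, or polynomial in $N$, that one can decide which case applies, and that the case determines the complexity of temporal betweenness. Table~\ref{tab:main} gives an overview, and Theorem~\ref{thm:main} is the formal statement.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{llXX}
\toprule
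Class & Width & Temporal betweenness & Examples\\
\midrule
I & bounded & polynomial time & shortest, shortest foremost, shortest fastest\\[2pt]
II & unbounded, polylog. & quasi-polynomial time; W[1]-hard to approximate & Proposition~\ref{prop:example}\\[2pt]
III & $\Omega(\sqrt N)$ & \#P-hard; NP-hard to approximate & foremost, fastest, shortest restless\\
\bottomrule
\end{tabularx}
\caption{The three classes of regular optimality criteria.}
\label{tab:main}
\end{table}

We highlight three consequences. First, a single algorithm covers all tractable regular criteria. Like Brandes' algorithm, it counts paths in an acyclic predecessor graph, but it also works when optimal walks are not paths. Second, there is no dichotomy between polynomial time and \#P-hardness under the Exponential Time Hypothesis, since an explicit finite-state criterion lies strictly in between. Third, the passage from foremost to shortest foremost paths in~\cite{BMNR20} is an instance of a general rule: on directed temporal graphs, breaking ties by length succeeds whenever one optimal path can be found efficiently (Corollary~\ref{cor:ties}).

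Our results concern criteria that depend only on the timing of a path. Prefix-foremost paths are defined with reference to the rest of the graph and are not covered.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions and the main theorem. Section~\ref{sec:growth} determines the possible growth rates of the width. We prove the lower bounds in Section~\ref{sec:hard} and the upper bounds in Section~\ref{sec:alg}. Section~\ref{sec:concrete} applies the classification, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries \& Main Theorem}\label{sec:prelim}

In this section, we define regular criteria and their width. We write $[k]=\{1,\dots,k\}$, and $\NN$ contains~$0$.

\subsection{Temporal Paths and Their Traces}

A \emph{temporal graph} $\TG$ consists of a set $V$ of $n$ vertices, a lifetime $T$, and a set of \emph{time arcs} $(u,w,t)$ with distinct $u,w\in V$ and $t\in[T]$. It is \emph{undirected} if every time arc can be used in both directions. As in~\cite{BMNR20,RMNN23}, running times may depend polynomially on $T$, that is, $T$ is given in unary.

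A \emph{temporal $s$-$z$-path} is a sequence of time arcs that leads from $s$ to $z$, repeats no vertex, and has labels $t_1\le\dots\le t_k$. We view it as a sequence of \emph{steps} between vertex appearances, starting at $(s,1)$. A \emph{hop} goes from $(u,t)$ to $(w,t)$ along a time arc. A \emph{tick} goes from $(u,t)$ to $(u,t+1)$. Writing $\eta$ for a hop and $\tau$ for a tick gives the \emph{trace}
\[
\tau^{t_1-1}\eta\,\tau^{t_2-t_1}\eta\cdots\tau^{t_k-t_{k-1}}\eta
\]
of the path, a word of length at most $n+T$. The numbers $t_{i+1}-t_i$ are its \emph{waits}. For a word $x$, we write $\bar x$ for $x$ with all hops deleted.

\subsection{Optimality Criteria and Temporal Betweenness}

A \emph{criterion} is a function $c\colon\{\eta,\tau\}^*\to\ZZ^d\cup\{\infty\}$, where $\ZZ^d$ is ordered lexicographically. Words that do not end in a hop have cost $\infty$. The cost of a path is the cost of its trace. A temporal $s$-$z$-path is \emph{optimal} if its cost is finite and minimum among all temporal $s$-$z$-paths.

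Let $\sigma_{sz}$ be the number of optimal $s$-$z$-paths, and let $\sigma_{sz}(v)$ be the number of those that visit $v$. Put $\delta_{sz}(v)=\sigma_{sz}(v)/\sigma_{sz}$, with $0/0=0$. The \emph{temporal betweenness} of $v$ is
\[
C_B(v)=\sum_{s,z\in V\setminus\{v\},\ s\ne z}\delta_{sz}(v).
\]

We specify finite automata by monoids, in the manner of Sch\"utzenberger's bimachines~\cite{Sch61}.

\begin{definition}[Regular Criterion]
Let $h$ be a morphism from $\{\eta,\tau\}^*$ to a finite monoid $\M$, let $F\subseteq\M$, and let $f\colon\M\times\{\eta,\tau\}\times\M\to\ZZ^d$. We call $h(x)$ the \emph{type} of $x$. The cost of a word $x=x_1\cdots x_k$ in the \emph{context} $(l,r)\in\M^2$ is
\[
c_{l,r}(x)=\sum_{i=1}^k f\bigl(l\,h(x_1\cdots x_{i-1}),\;x_i,\;h(x_{i+1}\cdots x_k)\,r\bigr).
\]
A criterion $c$ is \emph{regular} if there are such data with $c(x)=c_{1,1}(x)$ when $h(x)\in F$, and $c(x)=\infty$ otherwise. It is \emph{hop-aperiodic} if the data can be chosen with $h(\eta^{k+1})=h(\eta^k)$ for some $k$.
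\end{definition}

Every criterion computed by a deterministic automaton with weights on its transitions is regular: take the transition monoid. Length, departure time, arrival time, and duration are regular, as is the restriction of all waits to an ultimately periodic set. Product monoids give closure under integer linear and lexicographic combinations. All these examples are hop-aperiodic. So is every regular criterion that is \emph{strict}, meaning that it forbids waits of length $0$, because all words containing $\eta\eta$ can then be given the same type.

The definition gives $c_{l,r}(xy)=c_{l,h(y)r}(x)+c_{l\,h(x),r}(y)$, which implies the following.

\begin{observation}[Insertion]\label{obs:insert}
If $h(xy)=h(x)$ and $h(yx')=h(x')$, then for all $j\in\NN$ we have $c(xy^jx')=c(xx')+j\cdot c_{h(x),h(x')}(y)$.
\end{observation}

We replace $h$ by the morphism that records $h(x)$, $h(\bar x)$, and the set of letters occurring in $x$, and we replace $\M$ by its image. This preserves $c$ and hop-aperiodicity. From now on, the type $m$ of a word $x$ determines the type $\bar m$ of $\bar x$, and whether $x$ contains a hop or a tick. The criterion is fixed, and all constants may depend on it.

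\subsection{Obstructions and Width}

\begin{definition}[Obstruction, Width]
Consider a factorization
\[
x=\alpha\,\beta_1\cdots\beta_p\,\mu\,\gamma_q\cdots\gamma_1\,\omega
\]
in which $\mu$ and all $\beta_i$ and $\gamma_j$ contain a hop. Its \emph{left cuts} are the positions after the $\beta_i$, and its \emph{right cuts} are the positions before the $\gamma_j$. For $a\in[p]$ and $b\in[q]$, define the \emph{shortcut}
\[
x[a,b]=\alpha\,\beta_1\cdots\beta_a\;\overline{\beta_{a+1}\cdots\beta_p\,\mu\,\gamma_q\cdots\gamma_{b+1}}\;\gamma_b\cdots\gamma_1\,\omega .
\]
The factorization is a \emph{$(p,q)$-obstruction} if $c(x)<\infty$ and $c(x[a,b])\ge c(x)$ for all $a$ and $b$. The \emph{width} $\wid(N)$ is the largest $k$ for which there is a $(k,k)$-obstruction of length at most $N$, or $0$ if there is none.
\end{definition}

\begin{theorem}[Trichotomy]\label{thm:main}
Every regular criterion $c$ satisfies exactly one of the following, and it is decidable from $(\M,h,F,f)$ which one.
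\begin{enumerate}
\item[(I)] The width is bounded. Then temporal betweenness is computable in polynomial time.
\item[(II)] The width is unbounded and $\wid(N)\le(\log N)^{O(1)}$. Then temporal betweenness is computable in quasi-polynomial time, but not in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item[(III)] $\wid(N)=\Omega(\sqrt N)$. Then temporal betweenness is \#P-hard under Turing reductions.
\end{enumerate}
The same statements hold for computing $\sigma_{sz}$. For every fixed $\varepsilon\in(0,1)$, distinguishing $C_B(v)\ge n^2/5$ from $C_B(v)\le n^{1+\varepsilon}$ is NP-hard in class~III, and it is not possible in polynomial time in class~II unless $\mathrm{FPT}=\mathrm{W}[1]$.

All statements hold for directed temporal graphs. For undirected temporal graphs, the upper bounds hold for every $c$, and the lower bounds hold if $c$ is hop-aperiodic.
\end{theorem}

\section{Growth Rates of the Width}\label{sec:growth}

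In this section, we show that the width has only three kinds of growth. We also construct the obstructions that our reductions use.

\begin{definition}[Pattern]
A \emph{pattern} is a tuple $(l,e,m,e',r)\in\M^5$ such that $e$ and $e'$ are idempotent types of words containing a hop, and
\[
le=l,\qquad em=m=me',\qquad e'r=r,\qquad lmr\in F.
\]
A \emph{frame} is a tuple of words $(\alpha,\mu_1,\mu_2,\mu_3,\omega)$ of types $(l,e,m,e',r)$. A \emph{left block} is a word of type $e$, and a \emph{right block} is a word of type $e'$. A factorization is \emph{smooth} if it consists of a frame, with $\mu=\mu_1\mu_2\mu_3$, of left blocks $\beta_i$, and of right blocks $\gamma_j$.
\end{definition}

A pattern has a \emph{balanced family} if smooth $(p,p)$-obstructions of length $O(p^2)$ can be computed in time $p^{O(1)}$, for all $p$. It has an \emph{unbalanced family} if smooth $(p,q)$-obstructions can be computed in time $2^{O(p)}q^{O(1)}$ for all $p$ and $q$, or if the same holds with left and right exchanged.

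\begin{theorem}\label{thm:growth}
For every regular criterion, one of the following holds, and it is decidable which one.
\begin{enumerate}
\item[(I)] The width is bounded.
\item[(II)] Some pattern has an unbalanced family, and $\wid(N)\le(\log N)^{O(1)}$.
\item[(III)] Some pattern has a balanced family.
\end{enumerate}
\end{theorem}

An unbalanced family forces $\wid(N)=\Omega(\log N)$, and a balanced one forces $\wid(N)=\Omega(\sqrt N)$. So these cases exclude each other and are those of Theorem~\ref{thm:main}. The proof needs two lemmas.

\begin{lemma}\label{lem:smooth}
If $k\ge1$ and $\wid(N)>(k+3)^{9|\M|}$, then there is a smooth $(k,k)$-obstruction of length at most $N$.
\end{lemma}
\begin{proof}
By Simon's theorem~\cite{Sim90}, every sequence of elements of $\M$ has a factorization tree of height at most $9|\M|$ in which the children of any node with more than two children all evaluate to the same idempotent. Apply this to the types of the $\beta_i$ in an obstruction attaining $\wid(N)$. We obtain $k+3$ consecutive factors $B_0,\dots,B_{k+2}$ of the same idempotent type, each a product of $\beta_i$'s. Let the new $\alpha$ end with $B_0$, take $B_1,\dots,B_k$ as left blocks, put $\mu_1=B_{k+1}$, and let $\mu_2$ begin with $B_{k+2}$. Do the same on the right. The result is smooth. It is an obstruction because its cuts are among the old cuts.
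\end{proof}

All shortcuts of a smooth factorization have type $l\bar mr$. If they have finite cost, this cost splits into contributions of the frame and of the single blocks.

\begin{lemma}\label{lem:formula}
Fix a pattern with $l\bar mr\in F$. For a left block $\beta$, put
\begin{align*}
\kappa(\beta)&=c_{l,\,e\bar mr}(\beta)-c_{l,\,mr}(\beta), &
\lambda(\beta)&=c_{l,\,\bar mr}(\beta)-c_{l,\,mr}(\beta), &
\rho(\beta)&=c_{l\bar e,\,\bar mr}(\bar\beta)-c_{l,\,mr}(\beta).
\end{align*}
Define $\kappa',\lambda',\rho'$ symmetrically for right blocks. Every smooth factorization satisfies
\[
c(x[a,b])-c(x)=D+U(a)+U'(b),\qquad
U(a)=\sum_{i<a}\kappa(\beta_i)+\lambda(\beta_a)+\sum_{i>a}\rho(\beta_i),
\]
where $U'$ is defined in the same way from the $\gamma_j$, and $D$ depends only on the frame. Replacing $\alpha$ by $\alpha\beta$ adds $\kappa(\beta)$ to $D$, and replacing $\mu_1$ by $\beta\mu_1$ adds $\rho(\beta)$. The symmetric statements hold for right blocks.
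\end{lemma}
\begin{proof}
Words consisting of ticks commute, so
\[
x[a,b]=\alpha\,\beta_1\cdots\beta_a\;\bar\mu_1\,\bar\beta_{a+1}\cdots\bar\beta_p\;\bar\mu_2\;\bar\gamma_q\cdots\bar\gamma_{b+1}\,\bar\mu_3\;\gamma_b\cdots\gamma_1\,\omega .
\]
The types $\bar e$ and $\bar e'$ are idempotent, and $\bar e\bar m=\bar m=\bar m\bar e'$. Hence the context of $\beta_i$ is $(l,e\bar mr)$ for $i<a$, that of $\beta_a$ is $(l,\bar mr)$, and that of $\bar\beta_i$ is $(l\bar e,\bar mr)$ for $i>a$. In $x$, every $\beta_i$ has context $(l,mr)$. The right side is symmetric. In both words, the contexts of the five parts of the frame depend only on the pattern, and $D$ is the difference between their total costs. For the last claim, apply the formula before and after moving the first left block into $\alpha$, or the last one into $\mu_1$.
\end{proof}

We also use standard facts about \emph{semilinear} sets. These are finite unions of sets $b+\NN p_1+\dots+\NN p_k$ of integer vectors, where $b$ is a \emph{base} and the $p_i$ are \emph{periods}. Annotate each letter of a left block with the types of the prefix before it and the suffix after it. The annotated blocks form a regular language, and $(|\beta|,\kappa(\beta),\lambda(\beta),\rho(\beta))$ is a linear function of their letter counts. By Parikh's theorem~\cite{Par66}, these vectors form a computable semilinear set. The same holds for right blocks and for the pairs $(\text{length},D)$ of frames, and it remains true after imposing linear equations~\cite{GS66}. A block or frame with a prescribed vector can be found by dynamic programming in time polynomial in its length.

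\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We treat each pattern separately. If $l\bar mr\notin F$, then repeating any one left block and any one right block gives a balanced family. Otherwise we go through the coordinates of $\ZZ^d$ in rounds, starting with the most significant one.

Each completed round prescribes, for its coordinate, values of $D$, $\lambda$, and $\lambda'$ with sum zero. A frame or block is \emph{admissible} if, in all completed coordinates, it has the prescribed value and, for a block, its values $\kappa,\rho$ or $\kappa',\rho'$ vanish. There will always be an admissible frame and admissible blocks of both kinds. Their vectors form semilinear sets. Moving an admissible block into an admissible frame, as in Lemma~\ref{lem:formula}, keeps the frame admissible.

We now describe a round. All frames and blocks are admissible, and all values refer to the current coordinate. Since $D+U(a)+U'(b)$ vanishes in the earlier coordinates, a factorization is an obstruction if this sum is always positive, and only if it is always nonnegative.

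\smallskip\noindent\emph{Step 1: frames.}
Suppose that $D$ is unbounded from above. Then some period of the frames has $D>0$. Repeat one left and one right block $p$ times each, so that $U(a)+U'(b)\ge-O(p)$. A frame of length $O(p)$ makes the sum positive. This is a balanced family, and we stop.

Otherwise $D$ has a maximum $D^*$. By Lemma~\ref{lem:formula}, the values $\kappa,\rho,\kappa',\rho'$ are then nonpositive on all blocks, and therefore on all periods.

\smallskip\noindent\emph{Step 2: periods of blocks.}
We describe the left side; the right side is treated in the same way. Call a period \emph{profitable} if it has $\lambda>0$. For such a period, let $\beta(t)$ be a block whose vector is the corresponding base plus $t$ times the period.

If a profitable period has $\kappa=\rho=0$, use $p$ copies of $\beta(t)$, a fixed frame, and $p$ copies of a fixed right block. The sum is at least $t-O(p)$. So some $t=O(p)$ gives a balanced family, and we stop.

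Suppose that a profitable period has $\rho=0$ and $\kappa<0$. Use the left blocks $\beta_a=\beta(t_a)$ with $t_a=(p+q)C_1^a$, a fixed frame, and $q$ copies of a fixed right block. For a constant $C_0$ that does not depend on $C_1$, we get
\[
D+U(a)+U'(b)\ \ge\ t_a-C_0\sum_{i<a}t_i-C_0(p+q).
\]
This is positive if the constant $C_1$ is large enough, so we have an unbalanced family. If $\kappa=0$ and $\rho<0$, the same blocks in reverse order work. In both cases we record the family and continue.

\smallskip\noindent\emph{Step 3: few blocks are lossy.}
Call a left block \emph{lossy} if $(\kappa,\rho)\ne(0,0)$, and \emph{lossless} otherwise, and likewise on the right. Every profitable period now has $\kappa<0$ or $\rho<0$. Summing over the periods of a block, we obtain a constant $C\ge1$ with
\begin{equation}\label{eq:max}
\lambda(\beta)\le C+C\max\{|\kappa(\beta)|,|\rho(\beta)|\}.
\end{equation}
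If no family was recorded in this round, every profitable period has both $\kappa<0$ and $\rho<0$. We may then assume that
\begin{equation}\label{eq:min}
\lambda(\beta)\le C+C\min\{|\kappa(\beta)|,|\rho(\beta)|\}.
\end{equation}
We take the same $C$ for right blocks and put $B=|D^*|+C$.

We claim that there is $g=O(\log N)$ such that every factorization of length at most $N$ with more than $g$ lossy left blocks has $\min_aU(a)<-B$. Moreover, $g$ is constant if \eqref{eq:min} holds. Fix an integer $t>3C+B+1$.

Group the lossy blocks according to which of $|\kappa|$ and $|\rho|$ is larger, and according to the interval $[2^j,2^{j+1})$ containing the larger value. There are $O(\log N)$ groups. Suppose that one group has $t$ members. Let $\beta_a$ be its last member if $|\kappa|$ is the larger value, and its first member otherwise. By \eqref{eq:max},
\[
U(a)\le C+2C\cdot2^j-(t-1)2^j<-B .
\]
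Now assume \eqref{eq:min} and suppose that $4t$ blocks are lossy. By symmetry, we may choose $2t$ of them with $\kappa<0$. Among the last $t$ of these, let $\beta_a$ have the smallest value $y$ of $\min\{|\kappa|,|\rho|\}$. Each of the first $t$ contributes at most $-1$ to $U(a)$, and each of the other $t-1$ contributes at most $-y$. Thus
\[
U(a)\le C+Cy-t-(t-1)y\le C-t<-B .
\]
This proves the claim, and the same holds on the right.

Consider a $(k,k)$-obstruction of length at most $N$ with $k>g$. We have $\min U\le C$, either by the claim or because some left block is lossless. Likewise $\min U'\le C$. Since $D+\min U+\min U'\ge0$, neither minimum is below $-B$. So each side has at most $g$ lossy blocks, and hence $k'=\lfloor k/(g+1)\rfloor$ consecutive lossless ones. Moving all other blocks into the frame gives a $(k',k')$-obstruction on the same word with only lossless blocks.

\smallskip\noindent\emph{Step 4: lossless blocks.}
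With only lossless blocks, the sum equals $D+\lambda(\beta_a)+\lambda'(\gamma_b)$. Let $\lambda^*$ and $\lambda'^*$ be the maxima of $\lambda$ and $\lambda'$ over lossless blocks. They exist by \eqref{eq:max}, where an empty maximum is $-\infty$. Put $S=D^*+\lambda^*+\lambda'^*$.

If $S>0$, repeating maximizing blocks in a maximizing frame gives a balanced family, and we stop. If $S<0$, no obstruction has only lossless blocks. Then every admissible $(k,k)$-obstruction of length at most $N$ has $k\le g$, and we stop. If $S=0$, we prescribe the values $D^*,\lambda^*,\lambda'^*$ and complete the round. The $(k',k')$-obstruction from Step~3 must attain these maxima in its frame and in all its blocks, so it is admissible in the next round.

\smallskip
If all $d$ rounds are completed, then $c(x[a,b])=c(x)$ for all admissible factorizations, which gives a balanced family. So a pattern either yields a balanced family, or it stops with $S<0$. In the latter case, all its smooth $(k,k)$-obstructions of length at most $N$ have $k<(g+1)^d$, where $g$ is the largest value used in its rounds.

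If some pattern yields a balanced family, we are in case~III. Otherwise, Lemma~\ref{lem:smooth} gives $\wid(N)\le(\log N)^{O(1)}$. If an unbalanced family was recorded, we are then in case~II. If none was recorded, all values $g$ are constant and we are in case~I. Every test in the procedure can be carried out on the bases and periods.
\end{proof}

\section{Computationally Hard Criteria}\label{sec:hard}

In this section, we prove the lower bounds of Theorem~\ref{thm:main}. We reduce from three problems: proper $3$-colorings, Hamiltonian paths between two given vertices of an undirected graph, and multicolored cliques, that is, $k$-cliques in a $k$-partite graph. For each of them, deciding existence is NP-hard and counting is \#P-hard~\cite{Lin86,LOT03}; colorings reduce parsimoniously to multicolored cliques by making one part per vertex. Finding a multicolored clique is also W[1]-hard with parameter $k$~\cite{Cyg15}.

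\subsection{From Path Counts to Betweenness}

All reductions produce objects of the following kind.

\begin{definition}[Test]
A \emph{test} for an instance $I$ with $\#I$ solutions consists of a temporal graph, distinct vertices $s,z,v,v'$, and a number $R\ge1$, with the following properties.
\begin{enumerate}
\item[(T1)] The vertex $s$ lies on a single time arc, which leaves $s$ and has the smallest label. The vertex $z$ lies on a single time arc, which enters $z$ and has the largest label. Neither is adjacent to $v$.
\item[(T2)] Exactly $R$ optimal $s$-$z$-paths visit $v'$, and they all avoid $v$. The number $\#I$ can be computed from $\sigma_{sz}(v)$ in polynomial time.
\item[(T3)] If $\#I>0$, then $\delta_{sz}(v)\ge0.9$. Otherwise, $\delta_{sz}(v)$ is zero or superpolynomially small in the size of the test.
\end{enumerate}
For undirected tests, the directions in (T1) are ignored.
\end{definition}

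\begin{lemma}\label{lem:test}
Given a test for $I$, one can compute $\#I$ in polynomial time with an oracle for temporal betweenness, or with an oracle for counting optimal paths. For fixed $\varepsilon\in(0,1)$ and all sufficiently large tests, one can also construct in polynomial time a temporal graph in which $C_B(v)\ge n^2/5$ if $\#I>0$, and $C_B(v)\le n^{1+\varepsilon}$ otherwise.
\end{lemma}
\begin{proof}
Some optimal path avoids $v$, so $\sigma_{sz}(v)$ is the difference between the values of $\sigma_{sz}$ in $\TG$ and in $\TG-v$.

By (T1), $s$ and $z$ are not inner vertices of any path. Hence, for $u\in\{v,v'\}$,
\[
\delta_{sz}(u)+\delta_{zs}(u)=C_B^{\TG}(u)-C_B^{\TG-s}(u)-C_B^{\TG-z}(u)+C_B^{\TG-s-z}(u).
\]
A temporal $z$-$s$-path can exist only if $\TG$ is undirected and all its labels are equal. In that case $\delta_{zs}=\delta_{sz}$, and otherwise $\delta_{zs}=0$. So the oracle gives us $\sigma_{sz}(v)=R\,\delta_{sz}(v)/\delta_{sz}(v')$.

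For the last claim, let the test have $n_0$ vertices. Replace each of $s$ and $z$ by $Q=\lceil(10n_0)^{1/\varepsilon}\rceil$ copies, so that $2Q\le n\le2.1Q$. If $\#I>0$, then $C_B(v)\ge0.9Q^2\ge n^2/5$. If $\#I=0$, then the pairs of two copies contribute at most $2Q^2\delta_{sz}(v)\le1$. All other pairs contribute at most $2n_0n$, and the total is at most $n^{1+\varepsilon}$.
\end{proof}

\subsection{Three Reductions}

Given a word $x$, we assign to each of its hops the time $1+(\text{number of ticks before it})$. A path \emph{spelling} a factor of $x$ has one arc for each hop of the factor, labeled with the time of that hop. Each construction has a path from $s$ to a vertex $s'$ spelling a prefix $\alpha$, and a path from a vertex $z'$ to $z$ spelling a suffix $\omega$. Both words will contain a hop, as their types show. Everything else lies between $s'$ and $z'$. A \emph{diamond} consists of two parallel paths with two arcs each.

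We start with the case that additional hops within one time step do no harm. We say that $c$ has a \emph{free hop} if there are words $\alpha,\omega$ with $h(\alpha\eta)=h(\alpha)$, $h(\eta\omega)=h(\omega)$, and $c(\alpha\eta\omega)\le c(\alpha\omega)<\infty$.

\begin{lemma}\label{lem:free}
If $c$ has a free hop, then undirected tests for Hamiltonian paths can be computed in polynomial time.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:insert}, $c(\alpha\eta^j\omega)$ is finite and nonincreasing in $j$. Let $H$ have $\nu\ge2$ vertices and terminals $s_H,z_H$, and put $r=\nu^2$. All edges between $s'$ and $z'$ get the time of a hop that directly follows $\alpha$.

Replace every edge of $H$ by a chain of $2r$ diamonds, and add the edges $s'v$, $vs_H$, and $z_Hz'$. Also join $s'$ to $z'$ by a separate chain of edges and diamonds. It has length $3+4r(\nu-1)$, contains $2r(\nu-1)-r$ diamonds, and has $v'$ as a cut vertex. The $R=4^{r(\nu-1)}/2^r$ paths along this chain are at least as long as all other $s$-$z$-paths, so they are optimal.

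Every Hamiltonian path of $H$ gives $2^rR$ paths through $v$ of the same length, which are also optimal. All other paths of $H$ together give at most $\nu!\,4^{r(\nu-2)}\le2^{-\nu}R$ paths through $v$. So $\#I=\lfloor\sigma_{sz}(v)/(2^rR)\rfloor$. Since $\sigma_{sz}=\sigma_{sz}(v)+R$, property (T3) follows as well.
\end{proof}

The other two reductions use the families from Theorem~\ref{thm:growth}. Whether the middle word $\mu$ contains a tick depends only on the pattern.

\begin{lemma}\label{lem:ticks}
Suppose that $c$ has a family in which $\mu$ contains a tick. Then directed tests for multicolored cliques can be computed in polynomial time if the family is balanced, and in time $2^{O(k^2)}|I|^{O(1)}$ if it is unbalanced. If $c$ is hop-aperiodic and has no free hop, the same holds for undirected tests.
\end{lemma}
\begin{proof}
Identify each of the $k\ge2$ parts of the input graph with $[\nu]$. We build two layered digraphs that share some vertices, following a selection idea familiar from disjoint paths problems (cf.~\cite{Sli10}).

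The \emph{selector} is a series composition of $k$ ladders. Ladder $i$ has an upper, a middle, and a lower path for each $y\in[\nu]$, each with $k-1$ vertices. The vertices of the upper path are $u^{ij}_y$ and those of the lower path are $w^{ij}_y$, for $j\ne i$. Upper path $y$ leads to the upper and middle paths $y+1$. The middle and lower paths $y$ lead to lower path $y+1$. The entry of the ladder leads to the upper and middle paths $1$, and the middle and lower paths $\nu$ lead to its exit. A route through the ladder uses exactly one middle path $y$, and we say that it \emph{selects} $y$. It avoids both $u^{ij}_y$ and $w^{ij}_y$ if and only if it selects $y$.

The \emph{verifier} is a series composition of one piece for each pair $i<j$. This piece is the union of the paths
\[
\text{entry}\to u^{ij}_y\to w^{ij}_y\to u^{ji}_{y'}\to w^{ji}_{y'}\to\text{exit}
\]
over all edges between a vertex $y$ of part $i$ and a vertex $y'$ of part $j$. Pairs of vertex-disjoint routes through the selector and the verifier correspond bijectively to multicolored cliques. The verifier has $O(k^2)$ layers.

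One of the two digraphs will be traversed \emph{early} and the other \emph{late}. If the family is unbalanced, we put the verifier on the side where the number of blocks enters the running time exponentially. Let $g$ be the total number of arcs so far. We extend the selector by a chain of $g+5$ diamonds, at its end if it is early and at its beginning if it is late.

Let the early digraph have $p$ layers of arcs and the late one $q$. Compute a smooth $(p,q)$-obstruction $x$ in which each block is a product of three blocks of the family, moving surplus blocks into $\mu$. Replace each arc in layer $a$ of the early digraph by a path spelling $\beta_a$. Replace each arc in layer $b$ of the late digraph, counted from the end, by a path spelling $\gamma_b$. The early digraph starts at $s'$, and the late one ends at $z'$. Join the end of the early digraph to the start of the late one by a \emph{bridge} spelling $\mu$, with inner vertex $v$. Finally, add a \emph{reference path} from $s'$ to $z'$ through $v'$ that spells everything between $\alpha$ and $\omega$.

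Since $\mu$ contains a tick, all early labels are smaller than all late labels. So there are three kinds of temporal $s$-$z$-paths:
\begin{itemize}
\item the path along the reference path, which has trace $x$;
\item the paths over the bridge, which have trace $x$ and number $2^{g+5}\cdot\#I$;
\item at most $2^g$ paths that change once from the early to the late digraph at a shared vertex, each with a trace $x[a,b]$.
\end{itemize}
As $x$ is an obstruction, the paths of the first two kinds are optimal. This gives a test with $R=1$, because $2^{g+5}/(2^{g+5}+2^g+1)\ge0.9$.

Now forget the directions, and assume that $c$ is hop-aperiodic and has no free hop. It is still impossible to use a late edge before an early one. So the only new paths are those that traverse some replaced arcs backwards. If the blocks on one side contain a tick, then each of them has two hops at different times, being a product of three blocks. No arc on that side can be traversed backwards. If the blocks on one side contain no tick, then all edges on that side have the same label, and going backwards only adds hops.

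Thus the trace of a new path arises from $x$ or from some $x[a,b]$ by inserting hops directly after $\alpha$ or directly before $\omega$, on sides without ticks. Suppose that the left side has no ticks. Then $e$ is the idempotent power of $h(\eta)$, and hop-aperiodicity gives $e\,h(\eta)=h(\eta)\,e=e$. Hence Observation~\ref{obs:insert} applies to each inserted hop. As there is no free hop, each insertion raises a finite cost strictly and leaves an infinite cost infinite. The right side is symmetric. So no new path is optimal.
\end{proof}

If $\mu$ contains no tick, time no longer separates the two halves of a path. We then use a simplified form of the switch of Fortune, Hopcroft, and Wyllie~\cite{FHW80}.

\begin{lemma}\label{lem:noticks}
Suppose that $c$ has a family in which $\mu$ contains no tick. Then directed tests for $3$-colorings can be computed in polynomial time. If $c$ is also hop-aperiodic, then it has a free hop.
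\end{lemma}
\begin{proof}
The words $\mu_1$ and $\mu_3$ contain no tick, so all blocks are powers of $\eta$, and $e=e'$ is the idempotent power of $h(\eta)$. Let $\pi$ be the least positive integer with $e\,h(\eta^\pi)=e$. All block lengths are multiples of $\pi$. By Observation~\ref{obs:insert}, $c(\alpha\eta^{\pi t}\omega)$ is either an affine function of $t\in\NN$ or always infinite.

For any $p\ge2$, we can compute in time $p^{O(1)}$ an obstruction $x$ with $p$ blocks on one side, say the left. Its shortcuts $x[1,1]$ and $x[p,1]$ are the words $\alpha\eta^{\pi t}\omega$ for two values $t_0$ and $t_1\ge t_0+p-1$. An affine function is monotone, so all values of $t$ between them also give cost at least $c(x)$. After replacing $\alpha$ by $\alpha\eta^{\pi t_0}$, we have
\begin{equation}\label{eq:static}
x=\alpha\eta^L\omega,\qquad L>\pi(p-1),\qquad c(\alpha\eta^{\pi t}\omega)\ge c(x)\quad\text{for }0\le t<p .
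\end{equation}
If $c$ is hop-aperiodic, then $\pi=1$. The affine function is then finite and no larger at $L$ than at $0$, so $c$ has a free hop.

Now let $H$ be a graph with $\ell$ edges and no isolated vertices. We create $3\ell$ \emph{switches}, one for each pair of an edge and a color. Switch $j$ has private vertices $o_i,u_i,w_i$ for $i\in\{0,1\}$, and it shares the vertices $a_{j-1},b_{j-1},a_j,b_j$ with the neighboring switches. For $i\in\{0,1\}$, it has the arcs
\[
a_j\to w_i\to o_i\to a_{j-1},\qquad b_{j-1}\to o_{1-i}\to u_i\to b_j,\qquad u_i\to w_i .
\]
The two arcs $u_i\to w_i$ are its \emph{ports}, and we assign one to each endpoint of its edge.

Put $s'=a_{3\ell}$. From $b_{3\ell}$ to $z'$, we add a series composition of one piece for each vertex of $H$. The piece has three parallel branches, one per color. A branch passes through the ports assigned to its vertex in the switches of its color, linked by new arcs. Let $g$ be the number of arcs so far. A \emph{bridge}, specified below, leads from $a_0$ to $b_0$.

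Let $P$ be an $s'$-$z'$-path over the bridge. We show by induction that $P$ visits $a_j$ before the bridge and $b_j$ after it. This holds for $j=0$; suppose that it holds for $j-1$. Then $P$ enters $a_{j-1}$ from some $o_i$, so it leaves $b_{j-1}$ towards $o_{1-i}$. It cannot enter $o_i$ from $b_{j-1}$, so it comes from $w_i$. It cannot leave $o_{1-i}$ towards $a_{j-1}$, so it goes to $u_i$. Thus $w_i$ precedes $u_i$ on $P$, and the port $u_i\to w_i$ is not used. It follows that $P$ enters $w_i$ from $a_j$ and leaves $u_i$ towards $b_j$, which completes the induction. We say that the switch is in \emph{state} $i$.

After $b_{3\ell}$, the path cannot enter the vertex $u_i$ of a switch in state $i$. If it enters $u_{1-i}$, it has to take the port and stay on its branch, because $b_j$ and $o_{1-i}$ have been visited. So $P$ picks a color for every vertex and uses at most one port per switch, which means that the coloring is proper. Conversely, a proper coloring fixes the states of $2\ell$ switches and leaves the other $\ell$ states free. This gives $2^\ell\cdot\#I$ routes, all with the same number $L_0\le g$ of arcs outside the bridge.

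Take $p=3g+13$ in \eqref{eq:static}, and subdivide each of the $g$ arcs into $\pi$ arcs. Let the bridge be a chain of length $L-\pi L_0>2g+12$ with $g+5$ diamonds and a cut vertex $v$. Add a reference path of length $L$ from $s'$ to $z'$ through $v'$. All these arcs get the time of the hops in $\eta^L$. The path through $v'$ and the $2^{g+5+\ell}\cdot\#I$ paths through $v$ have trace $x$. There are at most $2^g$ other paths, and each has a trace $\alpha\eta^{\pi t}\omega$ with $t\le g$. By \eqref{eq:static}, we have a test with $R=1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Theorem~\ref{thm:growth} provides an unbalanced family in class~II and a balanced family in class~III. For directed graphs, apply Lemma~\ref{lem:ticks} or Lemma~\ref{lem:noticks}. For undirected graphs and hop-aperiodic $c$, apply Lemma~\ref{lem:free} if there is a free hop. If there is none, then $\mu$ contains a tick by Lemma~\ref{lem:noticks}, and Lemma~\ref{lem:ticks} applies.

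In class~III, all these constructions take polynomial time, so Lemma~\ref{lem:test} gives the claimed \#P-hardness and NP-hardness. In class~II, Lemma~\ref{lem:test} shows that a polynomial-time algorithm would either find multicolored cliques in time $2^{O(k^2)}|I|^{O(1)}$ or solve an NP-hard problem. Both imply $\mathrm{FPT}=\mathrm{W}[1]$.
\end{proof}

\section{Counting Optimal Paths for Small Width}\label{sec:alg}

In this section, we prove the following theorem, which gives the upper bounds of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:alg}
Let $c$ be regular, let $N=n+T$, and let an integer $K\ge\wid(N)+2$ be given. Then all values $\sigma_{sz}$, $\sigma_{sz}(v)$, and $C_B(v)$ can be computed in time $N^{O(K)}$.
\end{theorem}

Fix $s\ne z$. A \emph{prefix} is a sequence of at most $N$ consecutive steps starting at $(s,1)$. It is \emph{simple} if no hop enters $s$ or a vertex entered before. A \emph{suffix} is any sequence of at most $N$ consecutive steps.

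We cannot store all vertices of a prefix. Instead, we store the few vertices at which a shortcut would be most expensive, and we guess the corresponding vertices of the suffix. A collision anywhere else will contradict optimality.

\subsection{Summaries and Prefix Exchange}

For a prefix with trace $x$ and a hop $i$ of it, let $x^{(i)}$ be $x$ with all hops after $i$ deleted. For a suffix with trace $y$ and a hop $j$ of it, let $y_{(j)}$ be $y$ with hop $j$ and all hops before it deleted.

\begin{definition}[Summary]
The \emph{left summary} $\mathsf L(A)$ of a prefix $A$ with trace $x$ consists of its length, its last vertex appearance, the type $h(x)$, the values $c_{1,r}(x)$ for $r\in\M$, and a list for each $(l,r)\in\M^2$. Among the hops $i$ with $h(x^{(i)})=l$, this list holds the $K$ hops of highest \emph{score} $c_{1,r}(x^{(i)})$, or all of them if there are fewer.

The \emph{right summary} $\mathsf R(B)$ of a suffix $B$ with trace $y$ consists of its length, the type $h(y)$, the values $c_{l,1}(y)$ for $l\in\M$, and a list for each $(l,r)\in\M^2$. Among the hops $j$ with $h(y_{(j)})=r$, this list holds in the same way the $K$ hops of highest score $c_{l,1}(y_{(j)})$.

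A list entry records the position of the hop, the vertex it enters, and its score. Ties are broken by position. Positions in a suffix are counted from the end.
\end{definition}

A summary consists of $O(K)$ items with $N^{O(1)}$ possible values each. So there are $N^{O(K)}$ tuples of this format.

\begin{lemma}\label{lem:update}
For a step $e$, one can compute $\mathsf L(Ae)$ from $\mathsf L(A)$ and $e$, and $\mathsf R(eB)$ from $e$ and $\mathsf R(B)$, in polynomial time.
\end{lemma}
\begin{proof}
Let $b$ be the letter of $e$. Only the lists need an argument. For a hop $i$ of $A$, the word $x^{(i)}$ becomes $x^{(i)}\bar b$. If its old type is $l$, its new type is $l\,h(\bar b)$, and its new score for $r$ is
\[
c_{1,\,h(\bar b)r}(x^{(i)})+c_{l,r}(\bar b).
\]
So among the hops of old type $l$, the new ranking for $r$ equals the old ranking for $h(\bar b)r$. Each new list is therefore obtained by shifting the scores in some old lists, merging them, and keeping the best $K$ entries. If $e$ is a hop, it is a further candidate, with type $h(xb)$ and score $c_{1,r}(xb)$.

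For suffixes, $y_{(j)}$ becomes $\bar b\,y_{(j)}$, and the argument is symmetric. Here a new hop has type $h(y)$ and score $c_{l,1}(y)$.
\end{proof}

The next lemma takes the place of prefix-optimality in Brandes' algorithm.

\begin{lemma}[Prefix Exchange]\label{lem:exchange}
Let $AB$ be an optimal $s$-$z$-path. Let $A'$ be a simple prefix with $\mathsf L(A')=\mathsf L(A)$ that visits no vertex listed in $\mathsf R(B)$. Then $A'B$ is an optimal $s$-$z$-path.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be the traces of $A'$ and $B$. Since the left summaries agree, $A'B$ is a sequence of consecutive steps with the same length and cost as $AB$. It remains to show that it is simple.

Suppose not. Let $u$ be the first vertex of $A'$ that is also entered by a hop $j$ of $B$. As $AB$ is simple, $u\neq s$, so $u$ is entered by a hop $i$ of $A'$. The hop $j$ is not listed in $\mathsf R(B)$, by assumption. The hop $i$ is not listed in $\mathsf L(A')$, because all vertices listed there lie on $A$.

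Follow $A'$ up to $u$, wait there, and continue with the steps of $B$ after $j$. By the choice of $u$, this step sequence is simple. It leads from $s$ to $z$ and has trace $x^{(i)}y_{(j)}$. If this word has finite cost, then it ends in a hop, and the sequence is a temporal $s$-$z$-path. So in any case, optimality gives $c(x^{(i)}y_{(j)})\ge c(xy)$.

Put $l=h(x^{(i)})$ and $r=h(y_{(j)})$. Since $i$ and $j$ are not listed, the lists for $(l,r)$ in $\mathsf L(A')$ and $\mathsf R(B)$ have $K$ entries each, and their scores are at least those of $i$ and $j$, respectively. Let $i'$ and $j'$ be any entries of these two lists. If $lr\notin F$, then $c(x^{(i')}y_{(j')})=\infty$. Otherwise,
\[
c(x^{(i')}y_{(j')})=c_{1,r}(x^{(i')})+c_{l,1}(y_{(j')})\ \ge\ c(x^{(i)}y_{(j)})\ \ge\ c(xy).
\]
Now cut $xy$ directly after each of the $K-1$ earliest hops of either list. This is a $(K-1,K-1)$-obstruction of length at most $N$, contradicting $K-1>\wid(N)$.
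\end{proof}

\subsection{Algorithm and Running Time}

We define a \emph{predecessor graph} whose nodes are all pairs $(\mathsf L,\mathsf R)$ of tuples in the format of a left and a right summary. It has an arc labeled $e$ from $(\mathsf L,\mathsf R)$ to $(\mathsf L',\mathsf R')$ if the step $e$ starts at the vertex appearance stored in $\mathsf L$, and the rules of Lemma~\ref{lem:update} produce $\mathsf L'$ from $\mathsf L$ and $e$, and $\mathsf R$ from $e$ and $\mathsf R'$. The graph is acyclic, because the length stored in $\mathsf L$ increases along every arc.

A node is \emph{initial} if $\mathsf L$ is the summary of the empty prefix and $\mathsf R$ does not list $s$. It is \emph{final} if $\mathsf R$ is the summary of the empty suffix, and $\mathsf L$ ends at $z$ and stores a type in $F$. The \emph{cost} of a final node is the value $c_{1,1}$ stored in $\mathsf L$.

Consider a route from an initial to a final node, and let $W$ be its sequence of labels. By induction from both ends, its node after $p$ steps is
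\begin{equation}\label{eq:route}
\bigl(\mathsf L(W_{\le p}),\,\mathsf R(W_{>p})\bigr),
\end{equation}
where $W_{\le p}$ consists of the first $p$ steps and $W_{>p}$ of the others. So distinct routes have distinct label sequences. Also, every $s$-$z$-path of finite cost has a route.

Many routes describe walks that are not paths. Algorithm~\ref{alg:count} deals with them by testing simplicity on just one prefix per node.

\begin{algorithm}[t]
\caption{Pruning the predecessor graph}\label{alg:count}
\begin{algorithmic}[1]
\State give every initial node the empty prefix as its \emph{representative}
\For{each node $X$, in topological order, that has a representative $A$}
  \For{each arc from $X$ to a node $X'=(\mathsf L',\mathsf R')$, with label $e$}
    \If{$Ae$ is simple and visits no vertex listed in $\mathsf R'$}
      \State mark the arc as \emph{kept}
      \State if $X'$ has no representative yet, make $Ae$ its representative
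    \EndIf
  \EndFor
\EndFor
\State among the final nodes with a representative, mark those of minimum cost as \emph{targets}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:routes}
The label sequences of the routes of kept arcs from initial nodes to targets are exactly the optimal $s$-$z$-paths.
\end{lemma}
\begin{proof}
The representative of a node $(\mathsf L,\mathsf R)$ is a simple prefix with summary $\mathsf L$ that visits no vertex listed in $\mathsf R$. In particular, the representative of a final node is an $s$-$z$-path whose cost is the cost of the node.

Let $W$ be an optimal path with route $X_0,\dots,X_k$. The node $X_0$ has a representative. Suppose that $X_p$ has a representative $A_p$, where $p<k$. By \eqref{eq:route} and Lemma~\ref{lem:exchange}, $A_pW_{>p}$ is a path. Hence the arc to $X_{p+1}$ passes the test, and $X_{p+1}$ has a representative. So the whole route is kept. No final node with a representative is cheaper than $W$, so $X_k$ is a target. It also follows that the representatives of targets are optimal paths.

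Conversely, let $X_0,\dots,X_k$ be a route of kept arcs from an initial node to a target. Let $W=e_1\cdots e_k$ be its labels and $A_0,\dots,A_k$ its representatives. We show by downward induction that $A_pW_{>p}$ is an optimal path. This holds for $p=k$; suppose that it holds for $p+1$. Since the arc from $X_p$ to $X_{p+1}$ is kept, $A_pe_{p+1}$ is simple and visits no vertex listed in $\mathsf R(W_{>p+1})$. It has the same left summary as $A_{p+1}$. By Lemma~\ref{lem:exchange}, $A_pe_{p+1}W_{>p+1}=A_pW_{>p}$ is an optimal path. For $p=0$, this says that $W$ is an optimal path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For each pair $s\ne z$, we build the predecessor graph and run Algorithm~\ref{alg:count} in time $N^{O(K)}$. A forward pass counts the routes of kept arcs from the initial nodes to each node. A backward pass counts those from each node to the targets. By Lemma~\ref{lem:routes}, this gives $\sigma_{sz}$. For $v\ne s$, the value $\sigma_{sz}(v)$ is the sum, over all kept arcs labeled with a hop into $v$, of the forward count at the tail times the backward count at the head. All numbers have $(KN)^{O(1)}$ bits, and $C_B(v)$ follows from its definition.
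\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences for Specific Criteria}\label{sec:concrete}

We now apply the classification to tie-breaking and to the criteria used in practice, and we show that class~II is nonempty.

\paragraph{Breaking ties by length.}
For a regular criterion $c$, let $c^{\sh}$ be the regular criterion that has the number of hops as an additional, least significant coordinate.

\begin{corollary}\label{cor:ties}
Assume $\mathrm{FPT}\ne\mathrm{W}[1]$, and let $c$ be regular. On directed temporal graphs, a $c$-optimal $s$-$z$-path can be found in polynomial time if and only if temporal betweenness for $c^{\sh}$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the second condition holds exactly if $c^{\sh}$ is in class~I. In that case, Lemma~\ref{lem:routes} yields a $c^{\sh}$-optimal path, and this path is $c$-optimal.

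Otherwise, apply Lemma~\ref{lem:ticks} or Lemma~\ref{lem:noticks} to $c^{\sh}$ and delete the reference path. Every path avoiding the bridge has $c^{\sh}$-cost at least $c^{\sh}(x)$ and fewer hops than $x$. Its $c$-cost is therefore strictly larger than $c(x)$. So the minimum $c$-cost equals $c(x)$ if and only if $\#I>0$, and finding a $c$-optimal path in polynomial time would imply $\mathrm{FPT}=\mathrm{W}[1]$.
\end{proof}

\paragraph{Linear criteria with waiting constraints.}
Let $W\subseteq\NN$ be nonempty and ultimately periodic, and let $\xi_1,\xi_2,\xi_3\in\ZZ^d$. Give a path with labels $t_1,\dots,t_k$ the cost $\xi_1t_1+\xi_2t_k+\xi_3k$ if all its waits lie in $W$, and the cost $\infty$ otherwise. This criterion is regular and hop-aperiodic. Special cases are shortest, foremost, fastest, shortest foremost, and shortest fastest paths, each in its strict, non-strict, and restless version.

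\begin{corollary}\label{cor:linear}
This criterion is in class~I if $\xi_3>0$ and there is a $K$ such that every sum of at least $K$ elements of $W$, with repetitions allowed, lies in $W$. In all other cases it is in class~III.
\end{corollary}
\begin{proof}
A shortcut keeps the first and the last hop and replaces some consecutive waits by their sum. In a $(K,K)$-obstruction, $x[1,1]$ merges at least $K$ waits. If both conditions hold, this shortcut is strictly cheaper than $x$. So the width is less than $K$.

If $\xi_3\le0$, no shortcut is cheaper. A word with $2p$ equal waits from $W$ is then a $(p,p)$-obstruction of length $O(p)$.

Finally, suppose that no $K$ exists. Let $W$ have period $\pi$ from the threshold $\theta$ on. Choose $g_1,\dots,g_k\in W$ with $k\ge\theta$ whose sum is not in $W$, and put $g=\min W$. If $g>0$, this sum is at least $\theta$. So, whether or not $g=0$, adding a multiple of $\pi g$ keeps the sum outside $W$. Take the waits $g_1,\dots,g_k$ with $\pi p$ waits of length $g$ on either side. Place a cut in every $\pi$-th of the added waits, counting from the middle. All shortcuts have infinite cost, so this is a $(p,p)$-obstruction of length $O(p)$.
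\end{proof}

As an example, suppose that a traveler must either move on within $\Delta\ge1$ time steps or stay for at least $\Delta'\ge\Delta+2$ steps. By Corollary~\ref{cor:linear}, betweenness based on shortest such paths is computable in polynomial time in the strict case. In the non-strict case it is \#P-hard, since $\Delta+1+0+\dots+0\notin W$. The strict case is tractable although optimal walks need not be paths. For $\Delta=1$ and $\Delta'=4$, the time arcs $(s,u,1)$, $(u,w,2)$, $(w,u,3)$, $(u,z,4)$ form a feasible walk that contains no feasible $s$-$z$-path.

\paragraph{A criterion of intermediate complexity.}
Consider strict paths, and let the cost be the number of hops plus a surcharge. Whenever a wait of length at least $3$ is directly followed by a wait of length $2$, the surcharge grows by the number of consecutive waits of length $1$ that come directly after them. A deterministic automaton computes this cost.

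\begin{proposition}\label{prop:example}
This criterion is in class~II.
\end{proposition}
\begin{proof}
Consider the sequence of waits $1^{k+2}\,2\,1^{r_1}\,2\,1^{r_2}\cdots2\,1^{r_k}$, where exponents denote repetition and each $r_b$ exceeds the number of waits before its run. It has no surcharge. Place left cuts in the first $k$ waits, and right cuts in the waits directly before the $2$'s. A shortcut to the cut before the $b$-th $2$ saves fewer than $r_b$ hops and incurs a surcharge of $r_b$. So the width is unbounded.

Now take any $(k,k)$-obstruction of length at most $N$ with $k\ge2$. Let its first left cut lie in wait number $i$, and its right cuts in waits number $j_1<\dots<j_k$. The shortcut from $i$ to $j_b$ saves $j_b-i\ge2$ hops and creates a wait of length at least $3$. Only this wait can cause an additional surcharge. So wait number $j_b+1$ has length $2$ and is followed by at least $j_b-i$ waits of length $1$. Since wait number $j_{b+1}+1$ also has length $2$, we get $j_{b+1}-i>2(j_b-i)$. Hence $k=O(\log N)$.
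\end{proof}

For this criterion, temporal betweenness is computable in time $(n+T)^{O(\log(n+T))}$. Under the Exponential Time Hypothesis, which implies $\mathrm{FPT}\ne\mathrm{W}[1]$~\cite{Cyg15}, it is neither computable in polynomial time nor \#P-hard. This holds on directed and on undirected temporal graphs.

\section{Conclusion}\label{sec:concl}

We have classified the complexity of temporal betweenness for all regular optimality criteria on directed temporal graphs, and for all hop-aperiodic ones on undirected temporal graphs. The classification supports the explanation proposed by Bu\ss\ et al.~\cite{BMNR20}, in a modified form. Every tractable criterion has an acyclic predecessor graph with exchangeable prefixes, once the nodes of this graph also carry a bounded number of past and future vertices.

Several questions remain. Our lower bounds do not cover undirected graphs when the criterion counts the hops within one time step modulo an integer. Directions do matter there: finding a path of even length is NP-hard in digraphs but easy in undirected graphs~\cite{LP84} (see also~\cite{Ama24}). In class~II, we do not know whether the width is always $\Theta(\log N)$. In class~I, the degree of our polynomial grows with the criterion. Some growth is to be expected, since allowing exactly $k$ hops gives the \#W[1]-hard problem of counting $k$-paths~\cite{FG04}. Still, our exponents are far too large for practical use, and it would be useful to know which criteria admit running times like those in~\cite{BCV24}. Finally, one could ask for a classification that includes prefix-foremost paths and other criteria that refer to the surrounding graph.

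\end{document}
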